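\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,latexsym,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newenvironment{pf}{\par\noindent\textbf{Proof:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf The Ostrovsky-Vakhnenko equation on the half-line without sign conditions: a Riemann-Hilbert problem up to the breaking time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
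We study the Ostrovsky-Vakhnenko equation
\[
u_{xxt}-3u_x+3u_xu_{xx}+uu_{xxx}=0
\]
on $x\ge0$, with rapidly decreasing initial data and with $u_{xx}(0,t)$ prescribed whenever $u(0,t)>0$. Both the momentum $1-u_{xx}$ and the boundary velocity may change sign, and no spectral assumption is made. There is a unique maximal solution. Along every particle path it is recovered from a uniquely solvable $3\times3$ Riemann-Hilbert problem without poles. If the incoming momentum is nonnegative, the lifespan is exactly the time at which the Riemann-Hilbert problem of the initial datum loses solvability. For exponentially decreasing data this time is a zero of an explicit Fredholm determinant.
\end{abstract}

\section{\bf Introduction}

The subject of this paper is the Ostrovsky-Vakhnenko (OV) equation
\begin{equation}\label{OV}
u_{xxt}-3u_x+3u_xu_{xx}+uu_{xxx}=0
\end{equation}
for a real function $u(x,t)$. It is the short-wave limit of the Degasperis-Procesi equation \cite{hw}. For decaying solutions one integration gives
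\begin{equation}\label{OVw}
w_t+uw_x+w^2=3u,\qquad w=u_x .
\end{equation}
Up to scaling, this is the reduced form of Ostrovsky's model for a rotating fluid \cite{o}, and also Vakhnenko's model for a relaxing medium \cite{v}. We call $m=1-u_{xx}$ the momentum.

On the line, the sign of $m$ was linked to wave breaking in \cite{ghj}. Solutions with $m>0$ are global \cite{gp}, and sufficient conditions for breaking are given in \cite{lps,gp}. Entropy solutions of a Dirichlet problem on the half-line are constructed in \cite{cd}.

Equation (\ref{OV}) has the Lax pair \cite{hw}
\begin{equation}\label{lax}
\psi_{xxx}=z^3m\psi,\qquad \psi_t=z^{-3}\psi_{xx}-u\psi_x+u_x\psi .
\end{equation}
Boutet de Monvel and Shepelsky \cite{bs} derived from it a Riemann-Hilbert (RH) problem for the Cauchy problem with $m>0$; see \cite{mf} for later work on long-time asymptotics.

For the half-line, write
\[
g_0(t)=u(0,t),\qquad g_1(t)=u_x(0,t),\qquad g_2(t)=u_{xx}(0,t).
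\]
Using the method of Fokas \cite{f} in Lenells' $3\times3$ form \cite{l1,l2}, Xu and Fan \cite[Theorem 5.1]{xf} represented $u$ through an RH problem. Their hypotheses are that a solution exists and $u(x,0),g_0,g_1,g_2$ are all known, that $m>0$, that $g_0\le0$, and that two spectral functions have only finitely many simple zeros, none on the contour.

Recently Karpenko, Shepelsky and Tylevna \cite{kst} treated the $2\times2$ analogue of (\ref{OV}), the Short Wave equation. They allow either sign of $g_0$, on time intervals where that sign is fixed, and show that under outflow the initial datum determines the solution. They too need positive momentum. In these RH approaches positivity is what makes $y=\int m^{1/3}dx$, or its analogue, a coordinate.

We consider (\ref{OV}) for $x\ge0$, $t\ge0$, with
\begin{equation}\label{ibv}
u(x,0)=u_0(x),\qquad u_{xx}(0,t)=h(t)\quad\mbox{whenever }u(0,t)>0 .
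\end{equation}
Our main result, Theorem \ref{main}, proves existence and uniqueness, and gives an RH representation with no condition on the signs of $m$ and $g_0$ or on zeros of spectral functions. For $h\le1$ it expresses the exact lifespan in terms of $u_0$. It also shows that the boundary condition $h\equiv1$ is linearizable: the whole solution is then given by the RH problem of $u_0$, however often $g_0$ changes sign. Theorem \ref{det} adds determinant formulas. To our knowledge, neither an RH representation for sign-changing momentum nor an exact breaking time was previously available for (\ref{OV}).

Three features of the analysis are responsible for this.

(a) The eigenfunction used for large $z$ is normalized along a particle path. It is analytic at $z=\infty$ for any sign of $m$, and the label of the particle replaces $y$.

(b) The eigenfunctions normalized at $x=\infty$ are needed only in a small disc. There they are given by a Neumann series and have no poles.

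(c) The residue of the RH solution at $z=\infty$ controls the Jacobian of the flow. This ties solvability to breaking.

Joining two sets of eigenfunctions across a circle is taken from \cite{l2,xf}. Point (a) adapts Krichever's d'Alembert formula for characteristic problems \cite{kr}, which Dorfmeister and Eitner \cite{de} developed for the Tzitz\'eica equation. The Lax equation along particle paths was used for solitons in \cite{vp}, and the Lagrangian equation (\ref{tz}) below appears in \cite{gp}. Our determinants are of the type studied in \cite{wi,sw,cgl}.

Section 2 constructs the eigenfunctions, and Section 3 the jump matrices. Section 4 proves existence, uniqueness and a continuation criterion. The main results are stated and proved in Section 5.

\section{\bf Spectral Analysis}

\subsection{Solutions and particle paths}

Throughout, $u_0\in C^1[0,\infty)$, $u_0'$ is Lipschitz, and $u_0,u_0',u_0''$ are rapidly decreasing, that is, $O(x^{-k})$ for every $k$. The function $h$ is continuous on $[0,\infty)$. No compatibility at the corner is required. We put $m_0=1-u_0''$.

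Let $\Omega_T=[0,\infty)\times[0,T]$. A \emph{solution} on $\Omega_T$ is a function $u$ such that $u$ and $w=u_x$ are Lipschitz, $u,w,w_x$ are rapidly decreasing uniformly in $t$, and (\ref{OVw}) holds almost everywhere. Smooth rapidly decreasing solutions of (\ref{OV}) are included.

Since $|w_t+w^2-3u|\le C|u|$, integrating in $t$ and letting $x\to0$ gives
\begin{equation}\label{trace}
|g_1'+g_1^2-3g_0|\le C|g_0|\quad\mbox{a.e.}
\end{equation}
The boundary condition in (\ref{ibv}) is understood as
\begin{equation}\label{bc}
g_1'+g_1^2-3g_0+g_0h=0\quad\mbox{a.e. on }\{g_0>0\}.
\end{equation}
For smooth solutions this says that $g_2=h$ on that set.

Extend $u$ to $x<0$ by $g_0+xg_1$. The flow of $X'=u(X,t)$ is then $C^1$ and order preserving. A \emph{path} is a trajectory that stays in $x\ge0$. Let $\Gamma$ be the union of the half-axes $t=0$ and $x=0$. Following the flow backward, we see that every point of $\Omega_T$ lies on a path from some $p=(\xi,s)\in\Gamma$. For this path we write
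\[
X(p,t),\qquad W(p,t)=w(X(p,t),t),\qquad \rho(p,t)=\exp\int_s^tW(p,t')\,dt' .
\]
The label $(\xi,0)$ is abbreviated to $\xi$.

Suppose that $d$ is Lipschitz, $F$ is continuous, and $d_t+ud_x\le F$ almost everywhere. By Fubini's theorem the integrated inequality holds along almost every path in $x>0$. Approximating from the right, it holds along every path. In particular,
\begin{equation}\label{ric}
W_t=3u-W^2\quad\mbox{along every path.}
\end{equation}

\subsection{Two sets of eigenfunctions}

Let $E_{ij}$ be the $3\times3$ matrix units, $\omega=e^{2\pi i/3}$, and
\[
\sC=E_{12}+E_{23}+E_{31},\quad \sB=E_{32}-E_{21},\quad \sN=E_{31},\quad
\Xi=\begin{pmatrix}1&1&1\\ \omega&\omega^2&1\\ \omega^2&\omega&1\end{pmatrix}.
\]
Write $\wh Y=\Xi^{-1}Y\Xi$. Then $\Lambda=z\wh\sC=\diag(\lambda_1,\lambda_2,\lambda_3)$ with $\lambda_j=\omega^jz$. For the vector $\Xi^{-1}(\psi,\ \psi_x/z,\ \psi_{xx}/z^2+zw\psi)^T$, the pair (\ref{lax}) becomes
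\begin{equation}\label{lax2}
\Phi_x=(\Lambda+U)\Phi,\qquad \Phi_t=(\Lambda^{-1}+V)\Phi,
\end{equation}
where
\[
U=z^2w\wh\sB,\qquad V=3zu\wh\sN-u(\Lambda+U).
\]
The coefficients are traceless and Lipschitz, and they do not contain $u_{xx}$.

Put $\mathcal U=\Lambda+U$ and $\mathcal V=\Lambda^{-1}+V$. The relations $[\sC,\sN]=-\sB$, $[\sB,\sN]=0$ and $[\sB,\sC^{-1}]=3\sN-\sC$ give
\[
\mathcal U_t-\mathcal V_x+[\mathcal U,\mathcal V]=z^2(w_t+uw_x+w^2-3u)\wh\sB=0 .
\]
Define $\Phi(x,t,z)$ by solving the $t$-equation on $x=0$ with $\Phi(0,0,z)=I$, and then solving the $x$-equation. Both $\Phi^{-1}\Phi_t$ and $\Phi^{-1}\mathcal V\Phi$ have $x$-derivative $\Phi^{-1}\mathcal U_t\Phi$, and they agree at $x=0$. So $\Phi$ is a $C^1$ solution of (\ref{lax2}). It is analytic in $z\ne0$, and $\det\Phi=1$.

\subsubsection{Eigenfunctions near $z=0$}

Fix $R>0$ with $2R^2\|u_0'\|_{L^1}\le1$. Set $D_0=\{|z|>R\}$ and
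\[
D_n=\{0<|z|<R,\ (n-1)\pi/3<\arg z<n\pi/3\},\qquad n=1,\dots,6 .
\]
Let $I_n$ be the set of pairs $(i,j)$ with $\re\lambda_i<\re\lambda_j$ in $D_n$. The numbers $\re\lambda_j^{-1}=\re\lambda_j/|z|^2$ are ordered in the same way as the $\re\lambda_j$.

For $z\in\ol D_n$ consider
\begin{equation}\label{fred}
\mu_{ij}(x)=\delta_{ij}+\int_{x_{ij}}^xe^{(\lambda_i-\lambda_j)(x-x')}\big(U(x',0,z)\mu(x')\big)_{ij}\,dx',
\end{equation}
where $x_{ij}=0$ for $(i,j)\in I_n$ and $x_{ij}=\infty$ otherwise. The exponentials have modulus at most $1$. The entries $\wh\sB_{ij}=(\omega^{i+j}-\omega^{-i})/3$ have absolute row sums $2/\sqrt3$. Hence the integral operator has norm at most $1/\sqrt3$ on bounded functions, and (\ref{fred}) has a unique bounded solution. We define $S_n(z)=\mu(0)$. This matrix is determined by $u_0$.

\begin{lemma}\label{Sn}
$S_n$ is analytic in $D_n$ and continuous on $\ol D_n$. It satisfies $\det S_n=1$, $S_n=I+O(z^2)$, and $(S_n)_{ij}=0$ for $(i,j)\in I_n$. On a radius common to $\ol D_k$ and $\ol D_n$,
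\[
(S_k^{-1}S_n)_{ij}=0\quad\mbox{if }\re\lambda_i\ne\re\lambda_j .
\]
\end{lemma}
\begin{pf}
Analyticity, continuity, the estimate and the zero entries of $S_n$ follow from (\ref{fred}) and its Neumann series. For $z\in D_n$, dominated convergence gives $\mu\to I$ as $x\to\infty$. Since $\mu e^{x\Lambda}$ solves a traceless equation, $\det\mu=1$.

On a common radius, $e^{x\Lambda}S_k^{-1}S_ne^{-x\Lambda}$ is bounded for $x\ge0$. This forces the entries with $\re\lambda_i>\re\lambda_j$ to vanish. The entries with $\re\lambda_i<\re\lambda_j$ vanish in both $S_k$ and $S_n$, and invertible matrices of this block triangular shape form a group.
\end{pf}

\begin{proposition}\label{small}
Let $u$ be a solution on $\Omega_T$ with initial value $u_0$, and let $\mu_n=\Phi S_ne^{-x\Lambda-t\Lambda^{-1}}$. Uniformly on $\Omega_T$, as $z\to0$,
\begin{align}
\mu_n&=I+O(z), && z\in\ol D_n,\label{mu1}\\
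\Xi\mu_3e_3&=(1,\ 1-z^2u,\ 1+z^2u)^T+O(z^3), && z\in D_3.\label{mu2}
\end{align}
\end{proposition}
\begin{pf}
Fix $z\in D_n$. At $t=0$, $\mu_n$ is the solution of (\ref{fred}). Also $\partial_t\mu_n=[\Lambda^{-1},\mu_n]+V\mu_n$, where $V$ is bounded and tends to $0$ as $x\to\infty$. By Gronwall's inequality $\mu_n$ is bounded on $\Omega_T$ and tends to $I$ as $x\to\infty$.

Integrating the $x$-equation from $\infty$, we find that the entries with $(i,j)\notin I_n$ satisfy (\ref{fred}) with $U(x',t,z)$ in place of $U(x',0,z)$. The entries with $(i,j)\in I_n$ vanish at $(0,0)$, so
\begin{align*}
(\mu_n)_{ij}={}&e^{(\lambda_i-\lambda_j)x}\int_0^te^{(\lambda_i^{-1}-\lambda_j^{-1})(t-t')}(V\mu_n)_{ij}(0,t')\,dt'\\
&+\int_0^xe^{(\lambda_i-\lambda_j)(x-x')}(U\mu_n)_{ij}(x',t)\,dx' .
\end{align*}
All exponentials have modulus at most $1$, and $U,V=O(z)$. Hence $\|\mu_n-I\|_\infty\le C|z|\,\|\mu_n\|_\infty$ with $C$ independent of $z$. This gives (\ref{mu1}) in $D_n$, and by continuity in $\ol D_n$.

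In $D_3$ the eigenvalue $\lambda_3=z$ has the smallest real part, so the whole third column is integrated from $\infty$:
\[
\mu_3e_3=e_3-z^2\int_x^\infty e^{(\Lambda-z)(x-x')}w\wh\sB\mu_3e_3\,dx'=e_3+z^2u\wh\sB e_3+O(z^3).
\]
Since $\Xi e_3=(1,1,1)^T$, this is (\ref{mu2}).
\end{pf}

\subsubsection{The eigenfunction near $z=\infty$}

Let a path from $p=(\xi,s)\in\Gamma$ reach the point $(x,t)$. Put
\[
Q(x,t,z)=I-zw(x,t)\wh\sN,\qquad P=\diag(\rho,1,\rho^{-1}),
\]
and define
\begin{equation}\label{M0}
M_0(z)=\wh P^{-1}Q(x,t,z)\Phi(x,t,z)\Phi(p,z)^{-1}Q(p,z)^{-1}.
\end{equation}

\begin{proposition}\label{large}
$M_0$ is analytic for $0<|z|\le\infty$. As $z\to\infty$,
\begin{equation}\label{res}
\Xi M_0\Xi^{-1}=I+\frac1z\int_s^t\big(\rho^{-2}E_{13}+\rho E_{21}+\rho E_{32}\big)\,dt'+O(z^{-2}).
\end{equation}
\end{proposition}
\begin{pf}
Along the path, $\frac{d}{dt}\Phi=(\Lambda^{-1}+3zu\wh\sN)\Phi$. We use (\ref{ric}) together with $\sN^2=0$, $\sC^{-1}\sN=E_{11}$ and $\sN\sC^{-1}=E_{33}$. The terms of order $z$ cancel, and
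\[
\frac{d}{dt}(Q\Phi)=\big(\Lambda^{-1}+w(\wh E_{11}-\wh E_{33})\big)Q\Phi .
\]
Therefore $\frac{d}{dt}M_0=z^{-1}\wh P^{-1}\wh\sC^{-1}\wh PM_0$, with $M_0=I$ at $t=s$. The Picard series is entire in $1/z$, and $P^{-1}\sC^{-1}P$ is the integrand in (\ref{res}).
\end{pf}

\section{\bf Sectionally Analytic Functions}

\subsection{The jump matrices}

Let $p=(\xi,s)\in\Gamma$, $t\ge s$, and $\theta=\xi\Lambda+t\Lambda^{-1}$. For $1\le k,n\le6$ define
\begin{equation}\label{jumps}
J_{0,n}=Q(p,z)\Phi(p,z)S_n(z)e^{-\theta},\qquad J_{k,n}=e^{\theta}S_k(z)^{-1}S_n(z)e^{-\theta}.
\end{equation}
The contour $\Sigma$ consists of the circle $|z|=R$ and the six radii separating $D_1,\dots,D_6$.

\medskip\noindent
\textbf{Problem $\RH(p,t)$.} Find a bounded analytic $3\times3$ matrix function $M$ on $\mathbb C\setminus\Sigma$ such that:
\begin{itemize}
\item each $M_n=M|_{D_n}$ extends continuously to $\ol D_n\setminus\{0\}$;
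\item $M_n=M_kJ_{k,n}$ on each arc or radius shared by $\ol D_k$ and $\ol D_n$, for $0\le k<n\le6$;
\item $M\to I$ as $z\to\infty$.
\end{itemize}

For $p=(0,s)$ the jumps are computed from $u_0$ and the restrictions of $g_0,g_1$ to $[0,s]$. For $p=(\xi,0)$ they involve only $u_0$. Thus $\RH(\xi,t)$ is defined for all $\xi,t\ge0$, without reference to any solution of (\ref{OV}).

\begin{proposition}\label{rep}
$\RH(p,t)$ has at most one solution, and that solution has determinant $1$. If $u$ is a solution on $\Omega_T$ with initial value $u_0$ and the path from $p$ reaches $(x,t)$, then $\RH(p,t)$ is solvable. Moreover, $\nu=\Xi M_3e_3$ satisfies, as $z\to0$ in $D_3$,
\begin{equation}\label{nu}
\nu=e^{(x-\xi)z}\Big(\rho^{-1},\ \ 1-z^2u,\ \ \rho\,(1-zw+z^2u)\Big)^T+O(z^3),
\end{equation}
where $u$ and $w$ are evaluated at $(x,t)$.
\end{proposition}
\begin{pf}
All jumps have determinant $1$. So $\det M$ extends to a bounded entire function, which equals $1$. In the same way the quotient of two solutions equals $I$.

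For existence, take $M_0$ from (\ref{M0}) and, for $n\ge1$,
\begin{equation}\label{Mn}
M_n=\wh P^{-1}Q\Phi S_ne^{-\theta}=\wh P^{-1}Q\mu_ne^{(x-\xi)\Lambda},
\end{equation}
with $Q,\Phi,\mu_n$ evaluated at $(x,t)$. The first expression gives the jumps (\ref{jumps}). The second, with (\ref{mu1}), gives boundedness at $z=0$. Proposition \ref{large} gives the normalization, and (\ref{mu2}) gives (\ref{nu}).
\end{pf}

\subsection{Stability}

\begin{lemma}\label{stab}
Suppose that $\RH(\xi_*,t_*)$ is solvable. Then for $(\xi,t)$ in a neighborhood of $(\xi_*,t_*)$, the coefficient of $1/z$ at infinity of any solution of $\RH(\xi,t)$ is bounded uniformly.
\end{lemma}
\begin{pf}
By Lemma \ref{Sn}, on a radius each entry of $J_{k,n}-I$ is a fixed $O(z^2)$ function times $e^{i(c\xi|z|+c't/|z|)}$, with real constants $c,c'$. So the jump depends continuously on $(\xi,t)$ in $L^\infty(\Sigma)$.

Let $M^*$ and $M$ be solutions at $(\xi_*,t_*)$ and $(\xi,t)$, and orient $\Sigma$. Both $M^*$ and its inverse are bounded. Hence $F=M(M^*)^{-1}$ satisfies $F_+=F_-(I+E)$, where $\|E\|_\infty\to0$ as $(\xi,t)\to(\xi_*,t_*)$. Cauchy's formula gives
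\[
F(z)=I+\frac1{2\pi i}\int_\Sigma\frac{(F_-E)(\zeta)}{\zeta-z}\,d\zeta .
\]
The boundary values of the Cauchy integral are bounded operators on $L^2(\Sigma)$, and $\Sigma$ has finite length. So $\|F_-\|_{L^2}\le C$ once $\|E\|_\infty$ is small. This bounds the coefficient of $1/z$ in $F$, and hence in $M$.
\end{pf}

\section{\bf Existence and Continuation}

\subsection{Two lemmas}

\begin{lemma}\label{transport}
Let $u$ solve (\ref{ibv}) on $\Omega_T$, and let $0<t\le T$. For almost every $x>0$, the first point $p\in\Gamma$ on the backward path from $(x,t)$ is of one of two kinds:
\[
\begin{array}{lll}
p=(\xi,0), & m(x,t)=m_0(\xi)\rho^{-3}, & \partial_\xi X=\rho;\\[2pt]
p=(0,s),\ g_0(s)>0,\quad & m(x,t)=(1-h(s))\rho^{-3},\quad & \partial_sX=-g_0(s)\rho .
\end{array}
\]
\end{lemma}
\begin{pf}
If the backward path first meets $x=0$ at time $s$, then $g_0(s)\ge0$. The $C^1$ map $s\mapsto X((0,s),t)$, formed with the extended flow, has derivative $-g_0(s)\rho$. By Sard's lemma the points $x$ with $g_0(s)=0$ form a null set. Apart from the one point that may come from $(0,0)$, the other $x$ form an open set on which $\sigma=\xi$ or $\sigma=s$ is a local $C^1$ coordinate.

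In (\ref{ric}) the forcing term is $C^1$ in $\sigma$, and the initial value is Lipschitz in $\sigma$. So for almost every $\sigma$ the derivatives $Z=\partial_\sigma X$ and $Y=\partial_\sigma W$ exist and satisfy
\[
Z_t=WZ,\qquad Y_t=3WZ-2WY .
\]
It follows that $m=(Z-Y)/Z$ satisfies $m_t=-3Wm$ along the path. For $\sigma=\xi$ the initial values are $Z=1$ and $Y=u_0''$. For $\sigma=s$ they are $Z=-g_0$ and $Y=g_1'-(3g_0-g_1^2)=-g_0h$, by (\ref{bc}).
\end{pf}

\begin{lemma}\label{max}
Let $u$ be a solution on $\Omega_T$. Let $d$ be Lipschitz on $\Omega_T$ and tend to $0$ uniformly as $x\to\infty$. Suppose that, for a continuous $\alpha\ge0$, almost everywhere
\[
d_t+ud_x\le\alpha(t),\qquad \partial_td(0,t)\le\alpha(t)+Cg_0^-(t),
\]
where $g_0^-=\max(-g_0,0)$. Then $d(x,t)\le\sup d(\cdot,0)+\int_0^t\alpha$.
\end{lemma}
\begin{pf}
Otherwise, for some $\varepsilon>0$, the function $\varphi=d-\sup d(\cdot,0)-\int_0^t\alpha-\varepsilon t$ has a positive maximum at a point $(x_*,t_*)$ with $t_*>0$.

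If $x_*>0$, or if $x_*=0$ and $g_0(t_*)<0$, a path arrives at this point from earlier times, and $\varphi$ strictly decreases along it. If $x_*=0$ and $g_0(t_*)\ge0$, then $Cg_0^-<\varepsilon$ just before $t_*$, and $\varphi(0,\cdot)$ strictly decreases there. Both cases contradict maximality.
\end{pf}

\subsection{The maximal solution}

\begin{proposition}\label{exist}
Problem (\ref{ibv}) has at most one solution on any $\Omega_T$. It has a maximal solution on an interval $[0,T^*)$, $0<T^*\le\infty$. If $T^*<\infty$, then $w$ is unbounded from below. In that case there is also a path $r(t)=X(\xi_0,t)\ge1$, bounded on $[0,T^*)$, such that $u$ and $w$ are bounded on $\{x\ge r(t),\ t<T^*\}$.
\end{proposition}
\begin{pf}
\emph{Step 1: uniqueness.} Let $u,\tilde u$ be two solutions. For large $\xi$ their paths from $\xi$ stay in $x>0$. By Proposition \ref{rep}, these paths and the values of the solutions on them are determined by $u_0$. So $u=\tilde u$ for all $x$ larger than some $L$.

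Put $d=w-\tilde w$ and $\delta(t)=\sup_x|d|$. Then $|u-\tilde u|\le L\delta$, and (\ref{OVw}) gives $|d_t+ud_x|\le C\delta$. At times when $g_0$ and $\tilde g_0$ are both positive, (\ref{bc}) gives $|\partial_td(0,t)|\le C\delta$. At all other times $|g_0|+|\tilde g_0|\le2g_0^-+2L\delta$, so (\ref{trace}) gives $|\partial_td(0,t)|\le C(\delta+g_0^-)$. Lemma \ref{max}, applied to $\pm d$, yields $\delta(t)\le C\int_0^t\delta$. Hence $\delta=0$.

\emph{Step 2: the far field.} Fix any $T>0$. For $\xi\ge\xi_0\ge2$ and $0\le t\le T$ we solve
\begin{equation}\label{tz}
v_{\xi t}=e^v-m_0e^{-2v},\qquad v(\xi,0)=0 .
\end{equation}
Write the right side as $3v+f$, where $f(\xi,v)=u_0''e^{-2v}+e^v-e^{-2v}-3v$. Let
\[
k(a,b)=\sum_{n\ge0}\frac{(-3ab)^n}{n!^2},
\]
the Bessel function of order zero at $2\sqrt{3ab}$. For $a,b\ge0$ we have $|k|\le1$, $|k_a|\le3b$, $|k_b|\le3a$ and $k_{ab}=-3k$. Consider
\[
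v(\xi,t)=-\int_0^t\!\int_\xi^\infty k(\eta-\xi,t-t')\,f(\eta,v(\eta,t'))\,d\eta\,dt' .
\]
If $|v|\le\xi^{-2}$, then $|f|\le C\xi^{-4}$ and $|\partial_vf|\le C\xi^{-2}$. For large $\xi_0$ the right side is therefore a contraction, in the norm $\sup\xi^2|v|$, of the set of continuous functions with $|v|\le\xi^{-2}$. The fixed point solves (\ref{tz}). If $v=O(\xi^{-n})$ with $n\ge2$, the integral equation gives $v=O(\xi^{-n-1})$. So $v$, $v_t$ and $v_\xi$ are rapidly decreasing.

Put $W=v_t$ and $X=\xi-\int_\xi^\infty(e^v-1)\,d\eta$. Then $X_\xi=e^v$ and $W=-\int_\xi^\infty(e^v-m_0e^{-2v})\,d\eta$. Consequently
\begin{equation}\label{cons}
\partial_\xi(W_t+W^2-3X_t)=(e^v+2m_0e^{-2v})W+2W(e^v-m_0e^{-2v})-3e^vW=0 .
\end{equation}
The expression in parentheses on the left vanishes at infinity, so it vanishes identically. Thus $u(X,t)=X_t$ defines a solution on $x\ge r(t):=X(\xi_0,t)\ge1$. It has $w=W$, $m=m_0e^{-3v}$ and initial value $u_0$. We keep this far field fixed.

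\emph{Step 3: the near field.} Suppose that at time $t_0<T$ a $C^1$ profile with Lipschitz derivative is given on $x\ge0$, and that it agrees with the far field for $x\ge r(t_0)$. Choose $A$ with $|m(\cdot,t_0)|\le A$ and $|1-h|\le A$ on $[0,T]$. Let $t_k=t_0+k\Delta$.

At time $t_k$, extend the current profile to $[-1,0]$ as a $C^1$ function with second derivative $h(t_k)$. Call its momentum $m_k$. For $t_k\le t\le t_{k+1}$ solve
\[
v_t(\xi,t)=w(r(t),t)-\int_\xi^{r(t_k)}(e^v-m_ke^{-2v})\,d\eta,\qquad v(\xi,t_k)=0 .
\]
This is an ordinary differential equation in $C[-1,r(t_k)]$. Put $X=r(t)-\int_\xi^{r(t_k)}e^v\,d\eta$. The computation (\ref{cons}), with (\ref{ric}) on the path $r$, shows that $u(X,t)=X_t$ solves (\ref{OVw}). It matches the far field and the current profile, and $m=m_ke^{-3v}$. Restrict it to $x\ge0$ and repeat.

As long as $|m|\le2A$ and $X(-1,t)\ge-2$, integration from $r(t)$ gives $|u|,|w|\le C_1$. Here $C_1$ depends only on $A$ and the far field. Then $|v_t|\le C_1$, so
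\[
|m|\le Ae^{3C_1(t-t_0)},\qquad |X(-1,t)+1|\le C_1\Delta .
\]
By continuity, for $\Delta<1/C_1$ the construction runs up to time $\min(T,t_0+1/(5C_1))$. It produces solutions $u^\Delta$ with $u^\Delta$ and $w^\Delta$ uniformly Lipschitz. Along a sequence $\Delta\to0$ both converge uniformly and their derivatives converge weakly$^*$. The limit $u$ is a solution.

Take a compact time interval on which $g_0>0$. For small $\Delta$, $g_0^\Delta>0$ there as well. During each step inside this interval, a neighborhood of $x=0$ is therefore occupied by labels from $(-1,0)$, where $m_k$ is constant. Hence
\[
u^\Delta_{xx}(0,t)=1-(1-h(t_k))e^{-3v}=h(t)+o(1)
\]
uniformly. So $u^\Delta$ satisfies (\ref{bc}) up to an error $o(1)$. Integrating in $t$ and passing to the limit proves (\ref{bc}) for $u$.

\emph{Step 4: continuation.} Suppose that the solution so constructed exists on $[0,T_1)$, $T_1\le T$, and that $w$ is bounded from below there. Integration from $r(t)$ bounds $u$ from above. By (\ref{OVw}), (\ref{trace}) and (\ref{bc}), Lemma \ref{max} applies to $d=w$ with
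\[
\alpha(t)=\big(3+\max_{[0,T]}|h|\big)\sup_x\max(u(x,t),0).
\]
So $w$ is bounded, and by Lemma \ref{transport} so is $m$. Step 3 then applies with a time increment that does not shrink as $t_0\to T_1$. Therefore either the solution reaches time $T$, or $w$ is unbounded from below. Since $T$ is arbitrary, Step 1 completes the proof.
\end{pf}

\section{\bf The Riemann-Hilbert problem}

\subsection{Reconstruction and lifespan}

Given a solution $M$ of $\RH(p,t)$, $p=(\xi,s)$, put $\nu=\Xi M_3e_3$. The reconstruction formulas are
\begin{equation}\label{recon}
\begin{gathered}
x=\xi+\lim\frac{\log\nu_2}{z},\qquad u=\lim\frac{(x-\xi)z-\log\nu_2}{z^2},\\
\rho=\lim\nu_3,\qquad u_x=\lim\frac1z\log\frac{\rho\,\nu_2}{\nu_3},
\end{gathered}
\end{equation}
with all limits taken as $z\to0$ in $D_3$.

Let $\cA$ be the set of $(\xi,t)\in(0,\infty)\times[0,\infty)$ with the following property: for every $t'\in[0,t]$, the problem $\RH(\xi,t')$ is solvable, and $x$ in (\ref{recon}) exists and is positive. With $\inf\emptyset=\infty$, define
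\begin{equation}\label{TRH}
T_{\RH}=\inf\{t:\ \RH(\xi,t)\mbox{ has no solution for some }\xi\mbox{ with }(\xi,t)\in\ol\cA\}.
\end{equation}
Both $\cA$ and $T_{\RH}$ are defined from $u_0$ alone.

\begin{theorem}\label{main}
Let $u_0$ and $h$ be as in Section 2.1, with no condition on signs.
\begin{itemize}
\item[(i)] Problem (\ref{ibv}) has a unique maximal solution, defined on $[0,T^*)$. If $T^*<\infty$, then $u_x$ is unbounded from below.

\item[(ii)] Every point $(x,t)$ with $x\ge0$, $0\le t<T^*$ lies on a path from some $p\in\Gamma$. For every such $p$, the problem $\RH(p,t)$ has exactly one solution, and (\ref{recon}) holds.

\item[(iii)] For $t<T^*$ let $a(t)=\inf\{\xi:(\xi,t)\in\cA\}$. Let $\ell,u_\ell,w_\ell$ be the values of $x,u,u_x$ given by $\RH(a(t),t)$. On $x\ge\ell$ the solution is parametrized by (\ref{recon}) with $p=(\xi,0)$, $\xi\ge a(t)$. For $0\le x\le\ell$,
\begin{align}\label{layer}
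u(x,t)={}&u_\ell+w_\ell(x-\ell)+\tfrac12(x-\ell)^2\nonumber\\
&-\int_{E_t}\big(X(p_s,t)-x\big)_+\frac{(1-h(s))g_0(s)}{\rho(p_s,t)^2}\,ds .
\end{align}
Here $p_s=(0,s)$, and $E_t$ is the set of $s\in(0,t)$ such that $g_0(s)>0$ and the path from $p_s$ stays in $x>0$ on $(s,t]$.

If $h\equiv1$, or if $g_0\le0$ on $[0,t]$, the integral vanishes. Then $u(\cdot,t)$ is given entirely by the RH problems of $u_0$, and
\[
g_0(t)=u_\ell-w_\ell\ell+\tfrac12\ell^2,\qquad g_1(t)=w_\ell-\ell .
\]

\item[(iv)] Always $T^*\le T_{\RH}$. If $h\le1$, then $T^*=T_{\RH}$; in particular the lifespan does not depend on $h$. If $h\le1$ and $u_0''\le1$, then $T^*=\infty$.
\end{itemize}
\end{theorem}
\begin{pf}
Part (i) is Proposition \ref{exist}. Part (ii) follows from Proposition \ref{rep} and (\ref{nu}).

Let $t<T^*$. By (ii), formula (\ref{recon}) gives the position of the path from $\xi$ up to and including the first time it meets $x=0$. Hence
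\begin{equation}\label{alive}
(\xi,t)\in\cA\iff\mbox{the path from $\xi$ stays in $x>0$ on $[0,t]$.}
\end{equation}
The flow is continuous and order preserving. So $a(t)$ is the least label whose trajectory stays in $x\ge0$ on $[0,t]$, and the labels $\xi\ge a(t)$ fill the set $x\ge\ell$.

A backward path from a point of $(0,\ell)$ must therefore meet $x=0$ at a positive time. By Lemma \ref{transport}, the map $s\mapsto X(p_s,t)$ takes $E_t$ injectively onto almost all of $(0,\ell)$, and
\[
m\,dx=(1-h(s))g_0(s)\rho^{-2}\,ds .
\]
Taylor's formula at $\ell$, with $u_{xx}=1-m$, gives (\ref{layer}). If $g_0\le0$ on $[0,t]$, then $E_t$ is empty and $\ell=0$. This proves (iii).

Next let $(\xi,t)\in\ol\cA$ with $t<T^*$. By (\ref{alive}) and continuity of the flow, the trajectory from $\xi$ stays in $x\ge0$ on $[0,t]$. So $\RH(\xi,t)$ is solvable by (ii). This shows $T^*\le T_{\RH}$.

Now assume $h\le1$ and $T^*<\infty$. Take $\xi_0$ and $r$ from Proposition \ref{exist}, and put
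\[
\cA_*=\{(\xi,t):\ 0\le t<T^*,\ a(t)\le\xi\le\xi_0\}.
\]
Its closure is a compact subset of $\ol\cA$. Suppose that $\RH(\xi,t)$ is solvable at every point of this closure. By Lemma \ref{stab}, compactness and (\ref{res}),
\begin{equation}\label{key}
\int_0^t\big(\rho+\rho^{-2}\big)(\xi,t')\,dt'\le C\qquad\mbox{on }\cA_* .
\end{equation}
Lemma \ref{transport} gives $\partial_\xi W=\rho-m_0\rho^{-2}$ for almost every $\xi>a(t)$. Hence on $\cA_*$
\begin{equation}\label{Wint}
W(\xi,t)=W(\xi_0,t)-\int_\xi^{\xi_0}\big(\rho-m_0\rho^{-2}\big)(\eta,t)\,d\eta .
\end{equation}
Integrating (\ref{Wint}) in time and using (\ref{key}), we see that $\log\rho$ is bounded on $\cA_*$. Then (\ref{Wint}) shows that $W$ is bounded on $\cA_*$. Thus $w$ is bounded on $x\ge\ell(t)$.

On $(0,\ell(t))$ we have $m\ge0$, because $h\le1$. So $w_x\le1$ there, and $w\ge w_\ell-\ell\ge w_\ell-r$. Altogether $w$ is bounded from below, which contradicts (i).

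Hence $\RH(\xi,t)$ is unsolvable at some point of $\ol{\cA_*}$. We have seen that such a point cannot have $t<T^*$, so $t=T^*$. This proves $T^*=T_{\RH}$.

Finally, suppose also that $u_0''\le1$. Then $m\ge0$ everywhere, by Lemma \ref{transport}. If $T^*$ were finite, we would have $w(x,t)\ge w(r(t),t)-r(t)$ on $[0,r(t)]$, again contradicting (i).
\end{pf}

\subsection{Determinant formulas}

Assume now that $|u_0'(x)|\le Ce^{-\kappa x}$ with $\kappa>0$, and decrease $R$ so that $\sqrt3R<\kappa$. With all $x_{ij}=\infty$, equation (\ref{fred}) is a Volterra equation. Its solution $\mu_\infty(x,z)$ is analytic for $|z|<\kappa/\sqrt3$. It has determinant $1$, equals $I+O(z^2)$, and tends to $I$ as $x\to\infty$. Put
\[
G_+=Q(\xi,0,z)\mu_\infty(\xi,z),\qquad G_-=e^{-t\Lambda^{-1}},\qquad G=G_+G_- .
\]

Consider row vectors in $L^2(|z|=R)$. Let $\Pi_+$ and $\Pi_-$ be the projections onto the nonnegative and the negative powers of $z$, and let $H_-$ be the range of $\Pi_-$. On $H_-$ define
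\[
K\varphi=\Pi_-\big(\Pi_+(\varphi G_+^{-1})\,G\big)\,G_-^{-1}.
\]
The Hankel operator $\varphi\mapsto\Pi_+(\varphi G_+^{-1})$ has exponentially decaying matrix entries. So $K$ is of trace class, continuous in $(\xi,t)$ and entire in $t$. At $t=0$ it vanishes.

Let $\epsilon_l$ be the $l$th row of $\Xi$, with $l$ read modulo $3$. For $j=1,2,3$ let $H^j$ be the closed span of $b_k=z^k\epsilon_{j+k}$, $k\in\mathbb Z$. The whole space is the direct sum of the $H^j$. Right multiplication by $\Lambda^{\pm1}$ sends $b_k$ to $b_{k\pm1}$, and right multiplication by $z\wh\sN$ or $z^2\wh\sB$ also preserves each $H^j$. By the Volterra series, so do $G_\pm$, their inverses, and $K$. We define
\[
\tau_j(\xi,t)=\det(I-K)\big|_{H^j\cap H_-}.
\]
These functions are entire in $t$, and $\tau_j(\xi,0)=1$.

\begin{theorem}\label{det}
For $u_0$ as above, $\RH(\xi,t)$ is solvable if and only if $\tau_1\tau_2\tau_3\ne0$. Along the path from $\xi$,
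\begin{equation}\label{tau}
x=\xi-\partial_t\log\tau_2,\qquad u=-\partial_t^2\log\tau_2,\qquad \rho=\tau_1/\tau_2 .
\end{equation}
Let $\cA'$ be the set of $(\xi,t)$ such that $\tau_2(\xi,\cdot)\ne0$ and $\xi-\partial_t\log\tau_2(\xi,\cdot)>0$ on $[0,t]$. If $h\le1$, then
\[
T^*=\inf\{t:\ \tau_1(\xi,t)=0\mbox{ for some }\xi\mbox{ with }(\xi,t)\in\ol{\cA'}\}.
\]
\end{theorem}
\begin{pf}
Put $L_n=\mu_\infty(0,z)^{-1}S_n=I+O(z^2)$. The matrix $e^{x\Lambda}L_ne^{-x\Lambda}=\mu_\infty^{-1}\mu_n(x,0,z)$ is bounded for $x\ge0$. So $(L_n)_{ij}=0$ when $\re\lambda_i>\re\lambda_j$, and therefore $e^\theta L_n^{\pm1}e^{-\theta}=I+O(z^2)$ in $D_n$.

The substitution $M_{\rm in}=M_ne^\theta L_n^{-1}e^{-\theta}$ removes the jumps on the radii. It turns $\RH(\xi,t)$ into the equivalent problem
\begin{equation}\label{circle}
M_{\rm in}=M_0G\quad\mbox{on }|z|=R,
\end{equation}
with $M_{\rm in}$ analytic in the disc, $M_0$ analytic outside it, and $M_0(\infty)=I$.

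Let $\cT\varphi=\Pi_-(\varphi G)$ on $H_-$. If (\ref{circle}) is solvable, then $\cT$ has the inverse $\varphi\mapsto\Pi_-(\varphi M_{\rm in}^{-1})M_0$. Conversely, if $\cT$ is invertible, we solve $\Pi_-(M_0G)=0$ row by row for $M_0-I\in H_-$. Both $M_0$ and $M_0G$ then continue analytically across the circle, because $G$ is analytic there, and they solve (\ref{circle}).

The operators $\cT_+\varphi=\Pi_-(\varphi G_+)$ and $\cT_-\varphi=\varphi G_-$ are invertible on $H_-$, with $\cT_+^{-1}\varphi=\Pi_-(\varphi G_+^{-1})$. Direct substitution gives
\[
I-K=\cT_-^{-1}\cT\cT_+^{-1}.
\]
This proves the solvability criterion.

Now work in $H^j$, and let $c_0$ denote the coefficient of $b_0$. Since $G_t=-G\Lambda^{-1}$,
\[
\partial_t(\cT_-^{-1}\cT\varphi)=\big[\Pi_-(\varphi G)\Lambda^{-1}-\Pi_-(\varphi G\Lambda^{-1})\big]G_-^{-1}=-c_0(\varphi G)\,\cT_-^{-1}b_{-1}.
\]
So $K_t$ has rank at most one. At a point of solvability, Jacobi's formula gives
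\[
\partial_t\log\tau_j=-c_0\big((\cT^{-1}b_{-1})G\big)=-c_0\big(z^{-1}\epsilon_{j-1}M_{\rm in}(0)^{-1}M_{\rm in}(z)\big).
\]
Along a path, $M_{\rm in}=M_3+O(z^2)$ in $D_3$, and $M_{\rm in}(0)=\wh P^{-1}$ by (\ref{Mn}). We apply the last row vector to $e_3$ and use $\epsilon_le_3=1$. This gives $\partial_t\log\tau_j=-\nu_{j-1}'(0)/\nu_{j-1}(0)$, with indices modulo $3$. By (\ref{nu}),
\[
\partial_t\log\tau_2=\partial_t\log\tau_3=\xi-x,\qquad \partial_t\log\tau_1=\xi-x+w .
\]
Formulas (\ref{tau}) follow.

By (\ref{tau}) and (\ref{alive}), the sets $\cA'$ and $\cA$ coincide for $t<T^*$. Hence $\tau_1\ne0$ on $\ol{\cA'}\cap\{t<T^*\}$. If $h\le1$ and $T^*<\infty$, the proof of Theorem \ref{main} gives a point $(\xi,T^*)\in\ol{\cA_*}\subset\ol{\cA'}$ at which $\tau_1\tau_2\tau_3=0$. On $\cA_*$,
\[
\tau_2=\tau_3=\exp\int_0^t(\xi-X)\,dt'\ge e^{-T^*\sup r}.
\]
By continuity $\tau_2\tau_3\ne0$ at that point, so $\tau_1$ vanishes there.
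\end{pf}

\begin{remark}\rm
Under the hypotheses of \cite{xf}, namely $m>0$ and $g_0\le0$, Theorem \ref{main} shows that no residue conditions are needed and that $u_0$ determines all the boundary values. Consistently with this, the formula for $S_1$ in \cite{xf} contains only the spectral function of $u_0$.

For inflow with $h\not\equiv1$, the jumps of $\RH(p_s,t)$ contain $g_0$ and $g_1$ on $[0,s]$. These functions are uniquely determined by $u_0$ and $h$. They satisfy the causal equations obtained from (\ref{layer}) and its $x$-derivative at $x=0$, but we have no closed formula for them in that case.
\end{remark}

\begin{remark}\rm
The condition $h\le1$ in Theorem \ref{main}(iv) cannot be dropped. The datum $u_0=\frac12(L-x)_+^2$, $L>0$, is a stationary solution for $h\equiv1$, so $T_{\RH}=\infty$.

Take instead $h\equiv3$. On $x\ge\ell(t)$ the solution is unchanged, so $u_\ell>0$ and $w_\ell<0$. On $(0,\ell)$ we have $m<0$. Hence $w<0$ there, and $g_0>0$. Condition (\ref{bc}) becomes $g_1'=-g_1^2$ with $g_1(0)=-L$. Therefore $T^*\le1/L$.
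\end{remark}

\begin{remark}\rm
For sign-changing $m_0$ and $h\le1$, both $T_{\RH}<\infty$ and $T_{\RH}=\infty$ occur.

First let $u_0=(L-x)_+^2$. Equation (\ref{Wint}) shows that the particles $\xi\ge L$ stay at rest and the others move to the right. For $\xi<L$ the function $Z=-\log\rho$ satisfies $Z\ge\int_0^t\int_\xi^Le^{2Z}\,d\eta\,dt'$. The function $-\log(1-t(L-\xi))$ satisfies this relation with equality, so by monotone iteration it is a lower bound for $Z$. Hence $T_{\RH}\le1/L$.

Next take a datum with $u_0''\le1$ and $u_0(0)<0$. Modify it on $[0,\varepsilon]$, keeping it $C^1$, so that $u_0''=2$ there. The bounds in Step 3 of Proposition \ref{exist} are uniform in $\varepsilon$. For small $\varepsilon$ all labels in $[0,\varepsilon]$ therefore leave the half-line within a time $O(\varepsilon)$. After that $m\ge0$, and the solution is global.
\end{remark}

\end{document}
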